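\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\T}{{\rm Tr}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title{PARTIAL FIDELITIES AND\\ SUPPORTING LINEAR MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uhlmann represented his partial fidelities as infima of linear
functionals. I show that all eigenvalues of
$(\omega^{p/2}\rho^q\omega^{p/2})^{1/(p+q)}$, $0<p,q\le 1$, are bounded
by those of one completely positive linear map of $\omega$ and $\rho$,
with equality at any prescribed invertible pair. The reversed statement
holds in the Carlen--Frank--Lieb convexity range. This implies the known
concavity up to unitaries and a corresponding inequality for partial
traces. For $0<p,q\le1$ the spectra that can occur in a mixture are
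determined exactly. Only the first and the last partial fidelity are
monotone under all unital channels.
\end{abstract}

\section{Introduction}
Two pure states are compared by one number, the modulus of their
overlap. For density operators $\omega$, $\rho$ on a Hilbert space
$\cH$ of dimension $d$, this role passes to the eigenvalues
$\lambda_1\ge\dots\ge\lambda_d$ of
\begin{equation}\label{fid}
(\omega^{1/2}\rho\,\omega^{1/2})^{1/2}.
\end{equation}
Their sum is the fidelity. Uhlmann \cite{Uh} proved that every
{\em partial fidelity} $F_k=\sum_{j>k}\lambda_j$ is jointly concave. He
derived this from
\begin{equation}\label{uhl}
F_k(\omega,\rho)=\frac12\inf\,(\T\,A\omega+\T\,B\rho),
\end{equation}
where $A,B\ge0$ have rank $d-k$ and satisfy $ABA=A$, $BAB=B$. His result
thus has two parts: concavity, and a family of supporting linear
functionals which explains it.

The first part has been extended a long way. If powers $\omega^p$,
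$\rho^q$ and positive maps are inserted in (\ref{fid}), the trace is
governed by theorems of Lieb, Epstein, Ando, Hiai, Carlen, Frank and
Lieb, and Zhang \cite{Li,Ep,An,Hi,CFL,Zha}. Huang \cite{Hu} treated sums
of smallest eigenvalues for $p+q\le1$. The strongest result I know is
due to Zhou \cite{Zho}: concavity and convexity hold as operator
inequalities up to unitaries or, equivalently, the eigenvalues obey all
of Horn's inequalities. The proof applies the trace theorems to
compressions and then intersects Schubert varieties. In another
direction, Rastegin \cite{Ra} showed that $F_k$ cannot decrease under
unistochastic channels, whereas it can under amplitude damping.

My main result, theorem 2, extends the second part. One linear
operator-valued map supports the whole spectrum at a given pair. This
property is strictly stronger than concavity up to unitaries, and its
proof uses neither the trace theorems nor Schubert calculus. Theorem 3
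is a converse: for positive exponents there is no constraint on the
spectra of a mixture beyond Horn's. Theorem 4 decides monotonicity
under unital channels for all $k$ and $d$. To my knowledge these
statements are new, apart from the cases pointed out below.

All spaces are finite dimensional. As in \cite{Uh}, the operators need
not have trace one.

\section{The spectrum as a minimum}
Let $\lambda_j(A)$ be the $j$-th largest eigenvalue of a Hermitian
operator, or of a product of two positive ones. For Hermitian $A$, $B$
I write $A\preceq B$ if $\lambda_j(A)\le\lambda_j(B)$ for all $j$. This
holds iff $UAU^*\le B$ for some unitary $U$. Unitary equivalence is
written $A\simeq B$.

Fix completely positive maps $\Phi$, $\Psi$ from two matrix algebras to
the operators on $\cH$, with $\Phi(\1)$ and $\Psi(\1)$ invertible. Fix
exponents in one of the ranges
\begin{center}
\begin{tabular}{ll}
(I) & $0<p\le1$, \ $0<q\le1$,\\
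(II) & $-1\le p<0$, \ $-1\le q<0$,\\
(III) & $1\le p\le2$, \ $-1\le q<0$, \ $p+q>0$.
\end{tabular}
\end{center}
{\bf Definition:} \, With $c=p+q$, and for $\omega,\rho>0$,
\begin{equation}\label{M}
M(\omega,\rho):=\bigl(\Phi(\omega^p)^{1/2}\,\Psi(\rho^q)\,
\Phi(\omega^p)^{1/2}\bigr)^{1/c}.
\end{equation}
The same expression built from $\Phi\otimes\id_n$ and
$\Psi\otimes\id_n$, with an auxiliary system $\C^n$, is called $M_n$.
The trace over that system is $\T_2$. We shall use the following
facts.\\
a) $M(t\omega,t\rho)=tM(\omega,\rho)$ for $t>0$, so that the weights of
a mixture can be absorbed in the operators.\\
b) $M^c$ has the eigenvalues of $\Phi(\omega^p)\Psi(\rho^q)$.\\
c) In range (I), $M$ extends continuously to $\omega,\rho\ge0$, and so
do the inequalities below.\\
d) For $p=q=1$ and $\Phi=\Psi=\id$, $M$ is the operator (\ref{fid}).

\medskip\noindent
{\bf Theorem 1}\\
{\em In the ranges (I) and (II) there are unitaries $U_i$ and $U$,
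depending on the pairs, such that}
\begin{align}
\sum_i U_i\,M(\omega_i,\rho_i)\,U_i^*&\le
M\Bigl(\sum_i\omega_i,\sum_i\rho_i\Bigr),\label{mix}\\
\T_2\,\bigl(U\,M_n(\omega,\rho)\,U^*\bigr)&\le
M(\T_2\,\omega,\T_2\,\rho).\label{ptr}
\end{align}
{\em In range (III) both inequalities are reversed.} $\Box$

\medskip
Inequality (\ref{mix}) is Zhou's, and \cite{Zho} also admits other outer
powers and maps which are only positive. I do not treat those here.
By (\ref{ptr}), lower bounds for the eigenvalues of a partial trace,
such as those in \cite{DH}, carry over to the spectrum of $M$. The
simplest one is Rastegin's
$F_k(\T_2\,\omega,\T_2\,\rho)\ge F_{kn}(\omega,\rho)$. Both parts of
theorem 1 come from the next statement.

\medskip\noindent
{\bf Theorem 2}\\
{\em For every pair $\omega_0,\rho_0>0$ there is a linear map
$L(\omega,\rho)=L_1(\omega)+L_2(\rho)$, preserving Hermiticity, with
\begin{equation}\label{touch}
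L(\omega_0,\rho_0)=M(\omega_0,\rho_0)
\end{equation}
and the following property. In the ranges (I) and (II), $L_1$ and $L_2$
are completely positive and
\begin{equation}\label{major}
M(\omega,\rho)\preceq L(\omega,\rho)\quad\hbox{for all }\omega,\rho>0 .
\end{equation}
In range (III), $L(\omega,\rho)\preceq M(\omega,\rho)$ for all
$\omega,\rho>0$. For every $n$, the same relations hold between $M_n$
and $L\otimes\id_n$.} $\Box$

\medskip
To obtain (\ref{mix}), take $\omega_0=\sum\omega_i$,
$\rho_0=\sum\rho_i$ and add the inequalities
$U_iM(\omega_i,\rho_i)U_i^*\le L(\omega_i,\rho_i)$. To obtain
(\ref{ptr}), take $\omega_0=\T_2\,\omega$, $\rho_0=\T_2\,\rho$ and apply
$\T_2$ to $UM_n(\omega,\rho)U^*\le(L\otimes\id_n)(\omega,\rho)$. In both
cases the right side becomes $L(\omega_0,\rho_0)$, and (\ref{touch})
applies. Range (III) is treated in the same way.

In the ranges (I) and (II) we thus have
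$$
\lambda_j(M(\omega,\rho))=\min_L\lambda_j(L(\omega,\rho)),
$$
the minimum running over the maps of theorem 2, and one map is optimal
for all $j$. For the operator (\ref{fid}) these maps are
$$
L(\omega,\rho)=\tfrac12\bigl(G^*\omega G+G^{-1}\rho\,(G^*)^{-1}\bigr),
\quad G\hbox{ invertible}.
$$
The functionals $\T\,PL$, with $P$ a projection of rank $d-k$, are of
the form used in (\ref{uhl}). In this special case (\ref{major}) follows
from the arithmetic-geometric mean inequality of Bhatia and Kittaneh
\cite{BK}. The main task is to find $L$ for the other exponents.

The existence of $L$ is not a formal consequence of (\ref{mix}). To see
this, put $r=|x|+|y|$ and consider
$$
N(t,x,y)={\rm diag}(t+r,\,t-r)\quad\hbox{on the cone }t>r.
$$
For a sum of points, the values of $r$ satisfy the polygon inequalities.
So there are vectors in ${\mathbb R}^3$ with these lengths which add up
correspondingly, and the Pauli matrices turn them into (\ref{mix}) for
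$N$, with equality. Now suppose that $L$ is linear and $N\preceq L$,
with equality at some point. The linear functional $\T\,L-2t$ is
non-negative on an open cone and vanishes at one of its points, hence it
is zero. Then $N\simeq L$ throughout the cone, and
$t^2-(|x|+|y|)^2=\det L$ would be a polynomial, which it is not.

\section{Construction of the supporting maps}
We begin with one variable and an operator form of Bernoulli's
inequality.

\medskip\noindent
{\bf Lemma 1:} \, Let $-1\le p\le2$, $p\ne0$, and let $\omega_0,\tau>0$
satisfy $\Phi(\omega_0^p)=\tau^p$. There is a linear map $\Lambda$,
preserving Hermiticity, such that $\Lambda(\omega_0)=\tau$ and, for all
$\omega>0$,
\begin{align}
\Phi(\omega^p)&\le\1+p\,(\Lambda(\omega)-\1)&&\hbox{if }\ 0<p\le1,
\label{b1}\\
\Phi(\omega^p)&\ge\1+p\,(\Lambda(\omega)-\1)&&\hbox{if }\ 1\le p\le2,
\label{b2}\\
\Phi(\omega^p)^{-1}&\le\1+|p|\,(\Lambda(\omega)-\1)&&
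\hbox{if }\ -1\le p<0.\label{b3}
\end{align}
If $p\le1$, then $\Lambda$ is completely positive. The inequalities
remain true for $\Phi\otimes\id_n$ and $\Lambda\otimes\id_n$. $\Box$

\medskip
Proof: Write $\Phi(\omega)=K^*(\omega\otimes\1)K$ and abbreviate
$A=\omega\otimes\1$, $A_0=\omega_0\otimes\1$. The assumption reads
\begin{equation}\label{bal}
K^*A_0^pK=\tau^p.
\end{equation}
For $p=1$ take $\Lambda=\Phi$. For $p=2$ the operator
$Z=A_0K\tau^{-1}$ is an isometry. Put
$\Lambda(\omega)=\frac12(K^*AZ+Z^*AK)$. Then $\Lambda(\omega_0)=\tau$,
and (\ref{b2}) is the inequality $(AK-Z)^*(AK-Z)\ge0$.

Step 1. Let $0<p<2$, $p\neq1$. Put $\kappa=\pi^{-1}\sin\pi p$, and let
$\chi=0$ for $p<1$ and $\chi=1$ for $p>1$. We use the standard integral
\begin{equation}\label{int}
x^p=\kappa\int_0^\infty\Bigl(\frac{sx}{s+x}-\chi x\Bigr)s^{p-2}\,ds,
\quad x>0 .
\end{equation}
Differentiating at $x=1$, and subtracting the result from (\ref{int})
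at $x=1$, gives
\begin{equation}\label{int2}
\kappa\int_0^\infty\Bigl(\frac{s^2}{(1+s)^2}-\chi\Bigr)s^{p-2}ds=p,
\qquad
\kappa\int_0^\infty\frac{s^{p-1}\,ds}{(1+s)^2}=1-p .
\end{equation}
For $s>0$ and any operator $T$ of the same shape as $K$, completing the
square shows
\begin{equation}\label{square}
T^*AT+s(K-T)^*(K-T)-K^*\frac{sA}{s+A}K=D^*(s+A)D\ge0,
\end{equation}
where $D=T-s(s+A)^{-1}K$. This is the familiar variational property of
the parallel sum, which is used for scalar quantities in \cite{PW,Ko}.
We shall keep it as an operator inequality.

Let $a_l$ and $t_i$ be the eigenvalues of $A_0$ and $\tau$. With respect
to their eigenbases define
\begin{equation}\label{Ts}
(T_s)_{li}=\frac{st_i}{st_i+a_l}\,K_{li},
\quad\hbox{so that}\quad
(K-T_s)_{li}=\frac{a_l}{st_i+a_l}\,K_{li},
\end{equation}
and set
\begin{align*}
\Lambda(\omega)&=\frac\kappa p\int_0^\infty
\bigl(T_s^*AT_s-\chi K^*AK\bigr)\,s^{p-2}\,ds,\\
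C&=\kappa\int_0^\infty(K-T_s)^*(K-T_s)\,s^{p-1}\,ds .
\end{align*}
The integrals converge, since $T_s=O(s)$ at $0$ and $K-T_s=O(1/s)$ at
infinity. For $p<1$ the map $\Lambda$ is completely positive.
Integrating (\ref{square}) against $\kappa s^{p-2}ds$, we see from
(\ref{int}) that
\begin{equation}\label{sign}
p\,\Lambda(\omega)+C-K^*A^pK
\end{equation}
is $\ge0$ for $p<1$, where $\kappa>0$, and $\le0$ for $p>1$, where
$\kappa<0$.

Step 2. It remains to compute $C$ and $\Lambda(\omega_0)$. Insert
(\ref{Ts}) and substitute $s=a_lu$ in the $l$-th term of each matrix
element. The integrals no longer depend on $l$, and we get
\begin{align*}
C_{ij}&=\Bigl(\sum_l\overline{K_{li}}\,a_l^p\,K_{lj}\Bigr)\,
\kappa\int_0^\infty\frac{u^{p-1}\,du}{(1+ut_i)(1+ut_j)},\\
p\,\Lambda(\omega_0)_{ij}&=
\Bigl(\sum_l\overline{K_{li}}\,a_l^p\,K_{lj}\Bigr)\,
\kappa\int_0^\infty\Bigl(\frac{u^2t_it_j}{(1+ut_i)(1+ut_j)}-\chi\Bigr)
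u^{p-2}\,du .
\end{align*}
By (\ref{bal}) the sum over $l$ equals $t_i^p\delta_{ij}$. Hence both
matrices are diagonal, and (\ref{int2}) yields $C=(1-p)\1$ and
$\Lambda(\omega_0)=\tau$. Now (\ref{sign}) gives (\ref{b1}) and
(\ref{b2}).

Step 3. Let $p<0$. We reduce to a positive exponent by a standard
argument, also used in \cite{Zho}. Put $W=A_0^pK\tau^{-p}$ and
$\hat\Phi(\omega)=W^*(\omega\otimes\1)W$. By (\ref{bal}), $W^*K=\1$ and
$\hat\Phi(\omega_0^{|p|})=\tau^{|p|}$. The block matrix
$$
\begin{pmatrix}K^*A^pK&\1\\ \1&W^*A^{-p}W\end{pmatrix}
$$
is the Gram matrix of $A^{p/2}K$ and $A^{-p/2}W$, so it is positive.
Therefore $\Phi(\omega^p)^{-1}\le\hat\Phi(\omega^{|p|})$, and (\ref{b1})
for $\hat\Phi$ gives (\ref{b3}).

All inequalities used above hold for an arbitrary $A>0$. They stay true
if $K$, $Z$, $T_s$, $W$ are tensored with the identity of $\C^n$. This
proves the last assertion. $\Box$

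\medskip
Maps resembling $\Lambda$ arise from complex interpolation in
\cite{SBT}. What matters here is the operator inequality together with
$\Lambda(\omega_0)=\tau$.

We turn to the {\em proof of theorem 2}. The two variables are separated
by inserting an invertible operator, as in \cite{Uh} and \cite{Zha}. Put
$$
\tau=M(\omega_0,\rho_0),\qquad G=\Phi(\omega_0^p)^{-1/2}\,\tau^{p/2}.
$$
Replace $\Phi$ by $G^*\Phi(\cdot)G$ and $\Psi$ by
$G^{-1}\Psi(\cdot)(G^*)^{-1}$. By b), the eigenvalues of $M$ and of
$M_n$ are unchanged at every pair. For the new maps,
$$
\Phi(\omega_0^p)=\tau^p,\qquad
\Psi(\rho_0^q)=\tau^{-p/2}\,\tau^{c}\,\tau^{-p/2}=\tau^q .
$$
Lemma 1 supplies maps $\Lambda_1$ and $\Lambda_2$ for these two
relations. Define
\begin{equation}\label{L}
L(\omega,\rho)=\frac pc\,\Lambda_1(\omega)+\frac qc\,\Lambda_2(\rho).
\end{equation}
Then $L(\omega_0,\rho_0)=\tau$, which is (\ref{touch}). In the ranges
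(I) and (II) both terms are completely positive.

For an arbitrary pair write $X=\Phi(\omega^p)$, $Y=\Psi(\rho^q)$ and
$L=L(\omega,\rho)$. Lemma 1 and $Y+Y^{-1}\ge2$ give
\begin{align*}
\hbox{(I)}&\qquad X-Y^{-1}\le X+Y-2\le c\,(L-\1),\\
\hbox{(II)}&\qquad X^{-1}-Y\le X^{-1}+Y^{-1}-2\le|c|\,(L-\1),\\
\hbox{(III)}&\qquad X-Y^{-1}\ge c\,(L-\1).
\end{align*}
Consider range (I), and let $t>\lambda_j(L)$. Then $t>0$, and we have to
show $\lambda_j(M)\le t$. By homogeneity we may assume $t=1$. There is a
subspace $S$ of dimension $d-j+1$ on which $L\le\1$ as quadratic forms.
Hence $X\le Y^{-1}$ on $S$, that is, $Y^{1/2}XY^{1/2}\le\1$ on
$Y^{-1/2}S$. The min-max principle gives $\lambda_j(XY)\le1$, and so
$\lambda_j(M)\le1$. Range (II) is identical, because there $M^{|c|}$ has
the eigenvalues of $X^{-1}Y^{-1}$.

In range (III) there is nothing to prove if $\lambda_j(L)\le0$.
Otherwise rescale the pair so that $\lambda_j(L)=1$. Then $L\ge\1$, and
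hence $X\ge Y^{-1}$, on a subspace of dimension $j$. It follows that
$\lambda_j(M)\ge1$.

By the last assertion of lemma 1, the same argument applies to $M_n$
and $L\otimes\id_n$. $\Box$

\section{The spectra of a mixture}
In this section $\Phi=\Psi=\id$ and $0<p,q\le1$, which includes the
operator (\ref{fid}). We show that (\ref{mix}) contains everything that
can be said about the spectra.

\medskip\noindent
{\bf Theorem 3}\\
{\em Let $n\ge2$ and let $a_1,\dots,a_n,\tau\ge0$ be operators on
$\cH$. There are $\omega_i,\rho_i\ge0$ on $\cH$ with
$$
M(\omega_i,\rho_i)\simeq a_i\quad(i=1,\dots,n),\qquad
M\Bigl(\sum\omega_i,\sum\rho_i\Bigr)\simeq\tau
$$
if and only if $\sum U_ia_iU_i^*\le\tau$ for some unitaries $U_i$. In
that case one can arrange $\sum\omega_i=\sum\rho_i=\tau$.} $\Box$

\medskip
By Friedland and Fulton \cite{Fr,Fu}, this condition is equivalent to
$$
\sum_{i=1}^n\sum_{j\in J_i}\lambda_{d+1-j}(a_i)\le
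\sum_{j\in J}\lambda_{d+1-j}(\tau)
$$
for all Horn tuples $(J_1,\dots,J_n;J)$ of index sets, the full sets
included. The attainable spectra therefore form a polyhedral cone which
does not depend on $p$ and $q$. Uhlmann's inequalities are those with
$J_1=\dots=J_n=J=\{1,\dots,d-k\}$.

Paradan \cite{Pa} found the same cone for sums of two quadratic forms
and their symplectic eigenvalues, a problem closely related to the case
$p=q=1$. His proof uses the moment map of a symmetry group. For general
$p$, $q$ I use a degree argument instead. It needs a continuous choice
of unitaries.

\medskip\noindent
{\bf Lemma 2:} \, For each $r>0$ there is a continuous unitary-valued
function $U(X,Y)$, defined for $0<X\le Y$, with $U(X,X)=\1$ and
$X^r\le UY^rU^*$. $\Box$

\medskip
Proof: For $r\le1$ take $U=\1$, by operator monotonicity. Suppose that
$U$ works for $r$, and put $X_1=X^r$, $Y_1=UY^rU^*$. Let $W$ be the
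unitary factor in the polar decomposition of $X_1^{1/2}Y_1^{1/2}$. It
depends continuously on $X$, $Y$, and equals $\1$ for $X=Y$. From
$X_1\le Y_1$ we get
$$
X_1^2\le X_1^{1/2}Y_1X_1^{1/2}=W\,Y_1^{1/2}X_1Y_1^{1/2}\,W^*
\le WY_1^2W^*.
$$
Thus $WU$ works for $2r$, and repeated doubling reaches every $r$.
$\Box$

\medskip
For $0<x\le z$ we have $x^c\le x^{p/2}z^qx^{p/2}$, because $q\le1$.
Apply lemma 2 to these two operators with $r=1/c$. We obtain a
continuous function $N_{p,q}$ with
\begin{equation}\label{N}
N_{p,q}(x,z)\simeq(x^{p/2}z^qx^{p/2})^{1/c},\quad
N_{p,q}(x,z)\ge x,\quad N_{p,q}(x,x)=x .
\end{equation}
Exchanging the exponents defines $N_{q,p}$.

Now the {\em proof of theorem 3}. Necessity is (\ref{mix}). For
sufficiency we may assume $\sum a_i\le\tau$. Since $M(a,a)=a$, we can put
$\omega_i=\rho_i=a_i$ for $i\ge3$ and subtract these $a_i$ from $\tau$.
It remains, given $a,b\ge0$ with $a+b\le\tau$, to find two pairs with
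\begin{equation}\label{goal}
M(\omega_1,\rho_1)\simeq a,\quad M(\omega_2,\rho_2)\simeq b,\quad
\omega_1+\omega_2=\rho_1+\rho_2=\tau .
\end{equation}

Assume first that $a$, $b$ and $\tau-a-b$ are invertible. In the real
vector space of pairs of Hermitian operators consider the bounded open
set
$$
\Omega=\{(x,y):\ x>0,\ y>0,\ x+y<\tau\}.
$$
Writing $e=\tau-x-y$, define on $\Omega$ the homotopy
$$
H_t(x,y)=\bigl(N_{p,q}(x,x+te),\ N_{q,p}(y,y+te)\bigr),\quad0\le t\le1.
$$
By (\ref{N}), $H_0$ is the identity. Suppose $H_t(x,y)=(a,b)$ for some
$t$. Then $x\le a$ and $y\le b$, so that $e\ge\tau-a-b>0$. Further,
$$
(\det a)^c=(\det x)^p\,\bigl(\det(x+te)\bigr)^q\le(\det x)^p(\det\tau)^q .
$$
Together with $x\le a$, this bounds the smallest eigenvalue of $x$ from
below by a positive constant. The same holds for $y$. Hence all
solutions, for all $t$, lie in one compact subset of $\Omega$.

Choose an open neighbourhood $\Omega'$ of this compact set whose closure
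lies in $\Omega$. It contains $(a,b)$, the solution for $t=0$, and no
solution lies on its boundary. By the homotopy invariance of the Brouwer
degree, $H_1$ has degree one on $\Omega'$ with respect to $(a,b)$. So
$H_1(x,y)=(a,b)$ is solvable, and
$$
\omega_1=x,\quad\rho_1=x+e,\quad\omega_2=y+e,\quad\rho_2=y
$$
satisfy (\ref{goal}).

In the general case solve (\ref{goal}) for $a+\varepsilon$,
$b+\varepsilon$, $\tau+3\varepsilon$. The solutions stay bounded as
$\varepsilon\to0$. By the continuity of $M$, a limit point solves
(\ref{goal}) for $a$, $b$, $\tau$. $\Box$

\medskip
The traces of the $\omega_i$, $\rho_i$ are not prescribed in theorem 3.
They can all be made equal by adding two dimensions, one used only by
the $\omega_i$ and the other only by the $\rho_i$. This appends two
zeros to each spectrum. In this sense, and up to a common factor, every
point of the cone comes from a mixture of density operators.

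\section{More about channels}
We return to the partial fidelities of (\ref{fid}). By concavity, they
cannot decrease under a mixture of unitary conjugations, and \cite{Ra}
extends this to unistochastic channels. One might expect the same for
every {\em unital channel}, that is, every completely positive map
preserving the trace and the identity.

\medskip\noindent
{\bf Theorem 4}\\
{\em $F_0$ and $F_{d-1}$ cannot decrease under a unital channel on
$\cH$. If $1\le k\le d-2$ and $\varepsilon>0$, there are a unital
channel $\cE$ and density operators $\omega$, $\rho$ with}
$$
F_k(\cE(\omega),\cE(\rho))<\varepsilon\,F_k(\omega,\rho).\qquad\Box
$$

Proof: For $F_0$ this is the known monotonicity of the fidelity
\cite{AU}. If $F_{d-1}(\omega,\rho)=t>0$, both operators are invertible
and $\omega\ge t^2\rho^{-1}$. Choi's inequality
$\cE(\rho^{-1})\ge\cE(\rho)^{-1}$ for unital positive maps \cite{Ch}
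gives $\cE(\omega)\ge t^2\cE(\rho)^{-1}$. This says
$F_{d-1}(\cE(\omega),\cE(\rho))\ge t$.

For the second assertion we may ignore the traces, because normalizing
$\omega$ and $\rho$ multiplies both sides by the same factor.

Step 1. Let $d=3$, $k=1$. With matrix units $E_{ij}$ and $0<t<1$, define
$\cE$ by the Kraus operators
\begin{gather*}
V_1=\sqrt{1-t}\,E_{22}+\sqrt t\,E_{13},\qquad
V_2=\sqrt t\,(E_{21}+E_{32}),\\
V_3=\sqrt{1-t}\,(E_{11}+E_{33}).
\end{gather*}
They satisfy $\sum V_i^*V_i=\sum V_iV_i^*=\1$. Fix $0<\eta<1$, and let
$Q$ be the projection onto the span of $e_1$ and
$\sqrt{1-\eta}\,e_2+\sqrt\eta\,e_3$. Put
$$
X={\rm diag}(R^{-1},1,R),\quad\omega=XQX,\quad\rho=X^{-1}QX^{-1}.
$$
Then $\omega\rho$ is similar to $Q$, and therefore $F_1(\omega,\rho)=1$.

The product $\cE(\omega)\cE(\rho)$ is similar to $\omega'\rho'$, where
$$
\omega'=\sum S_iQS_i^*,\quad\rho'=\sum T_iQT_i^*,\quad
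S_i=X^{-1}V_iX,\quad T_i=XV_iX^{-1}.
$$
Choose $\sqrt t=gR^{-2}$ with $g=\eta^{-3/2}$, and let $R\to\infty$. Then
$$
S_1\to E_{22}+gE_{13},\quad T_1\to E_{22},\quad S_2,T_2\to0,\quad
S_3,T_3\to E_{11}+E_{33}.
$$
Consequently $\rho'\to{\rm diag}(1,1-\eta,\eta)$ and
$$
\omega'\to\begin{pmatrix}
1+g^2\eta&g\sqrt{\eta(1-\eta)}&0\\
g\sqrt{\eta(1-\eta)}&1-\eta&0\\
0&0&\eta\end{pmatrix}.
$$
For the limiting pair, (\ref{fid}) has the eigenvalue $\eta$ and two
eigenvalues $\mu_+\ge\mu_-$ from the upper blocks. Both upper blocks
have determinant $1-\eta$, so $\mu_+\mu_-=1-\eta$. The first diagonal
entry of $\rho'^{1/2}\omega'\rho'^{1/2}$ shows
$\mu_+^2\ge1+g^2\eta>\eta^{-2}$. Hence $\mu_-<\eta$, and
$F_1(\cE(\omega),\cE(\rho))<2\eta$ for large $R$. It suffices to take
$2\eta\le\varepsilon$.

Step 2. For general $d$ and $k$ write
$\cH=\C^3\oplus\C^{k-1}\oplus\C^{d-k-2}$, and append $\1\oplus0$ to both
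$\omega$ and $\rho$. Extend $\cE$ by letting it act as the identity on
the new diagonal blocks and delete the off-diagonal blocks. This is
again a unital channel. For the input pair, (\ref{fid}) has $k+1$
eigenvalues equal to one and the others zero, so $F_k=1$. The output has
$d-k-2$ zero eigenvalues from the last block and the two small
eigenvalues of step 1. Their sum is less than $\varepsilon$, and it
bounds $F_k$ from above. $\Box$

\begin{thebibliography}{99}
\bibitem{Uh} A.~Uhlmann, On ``partial'' fidelities, Rep. Math. Phys. 45
(2000) 407; quant-ph/9912114.
\bibitem{Li} E.~H.~Lieb, Convex trace functions and the
Wigner--Yanase--Dyson conjecture, Adv. Math. 11 (1973) 267.
\bibitem{Ep} H.~Epstein, Remarks on two theorems of E.~Lieb, Commun.
Math. Phys. 31 (1973) 317.
\bibitem{An} T.~Ando, Concavity of certain maps on positive definite
matrices and applications to Hadamard products, Linear Algebra Appl. 26
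(1979) 203.
\bibitem{Hi} F.~Hiai, Concavity of certain matrix trace and norm
functions II, arXiv:1507.00853.
\bibitem{CFL} E.~A.~Carlen, R.~L.~Frank, E.~H.~Lieb, Some operator and
trace function convexity theorems, Linear Algebra Appl. 490 (2016) 174.
\bibitem{Zha} H.~Zhang, From Wigner--Yanase--Dyson conjecture to
Carlen--Frank--Lieb conjecture, Adv. Math. 365 (2020) 107053.
\bibitem{Hu} D.~Huang, Generality of Lieb's concavity theorem,
arXiv:1906.00002.
\bibitem{Zho} J.~Zhou, From majorization to Horn and unitary-orbit
inequalities, arXiv:2609.05854.
\bibitem{Ra} A.~E.~Rastegin, Some properties of partial fidelities,
arXiv:0906.0063.
\bibitem{DH} S.~Daftuar, P.~Hayden, Quantum state transformations and
the Schubert calculus, Ann. Phys. 315 (2005) 80.
\bibitem{BK} R.~Bhatia, F.~Kittaneh, On the singular values of a product
of operators, SIAM J. Matrix Anal. Appl. 11 (1990) 272.
\bibitem{PW} W.~Pusz, S.~L.~Woronowicz, Functional calculus for
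sesquilinear forms and the purification map, Rep. Math. Phys. 8 (1975)
159.
\bibitem{Ko} H.~Kosaki, Relative entropy of states: a variational
expression, J. Operator Theory 16 (1986) 335.
\bibitem{SBT} D.~Sutter, M.~Berta, M.~Tomamichel, Multivariate trace
inequalities, Commun. Math. Phys. 352 (2017) 37.
\bibitem{Fr} S.~Friedland, Finite and infinite dimensional
generalizations of Klyachko's theorem, Linear Algebra Appl. 319 (2000) 3.
\bibitem{Fu} W.~Fulton, Eigenvalues of majorized Hermitian matrices and
Littlewood--Richardson coefficients, Linear Algebra Appl. 319 (2000) 23.
\bibitem{Pa} P.-E.~Paradan, The Horn cone associated with symplectic
eigenvalues, arXiv:2202.10260.
\bibitem{AU} P.~M.~Alberti, A.~Uhlmann, Stochastic linear maps and
transition probability, Lett. Math. Phys. 7 (1983) 107.
\bibitem{Ch} M.-D.~Choi, A Schwarz inequality for positive linear maps
on C$^*$-algebras, Illinois J. Math. 18 (1974) 565.
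\end{thebibliography}

\end{document}
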